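\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Low Aviles Giga energy on a ball via an integral identity]
{A short proof of the characterization of functions of low Aviles Giga energy on a ball via an integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aviles Giga energy of a function $u$ on the unit ball $B\subset\R^2$ is
$I_\ep(u)=\int_B \ep^{-1}|1-|Du|^2|^2+\ep|D^2u|^2\,dx$. Lorent proved that if $u$ minimizes $I_\ep$ among functions vanishing on $\partial B$, with no condition on the normal derivative, then up to a change of sign
$\int_B|Du+\frac{x}{|x|}|^2dx\le c\ep^{1/6}(\log\ep^{-1})^{13/6}$. His proof uses regularity theory for the Euler Lagrange equation and a geometric study of the integral curves of $Du$. We replace both by one integration by parts in polar coordinates and a Poincar\'e inequality. The argument gives the better bound $c\ep^{1/2}(\log\ep^{-1})^{5/4}$, and it applies to every function with zero boundary values whose energy is of order $\ep\log\ep^{-1}$.
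\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\R^2$ and $u\in W^{2,2}(\Omega)$ set
\begin{equation}\label{energy}
I_\ep(u):=\int_\Omega \ep^{-1}\left|1-|Du|^2\right|^2+\ep\left|D^2u\right|^2dx .
\end{equation}
This energy was proposed by Aviles, Giga \cite{AG} in connection with liquid crystals and by Ortiz, Gioia \cite{OG} in connection with blisters in thin films. As in \cite{L1}, we write
$$
W^{2,2}_0(\Omega):=\left\{u\in W^{2,2}(\Omega):u=0\text{ on }\partial\Omega\right\},
$$
so the normal derivative is left free. Throughout, $B:=B_1(0)$ and $0<\ep\le\frac12$.

On a convex domain, minimizers of $I_\ep$ are expected to approach $\pm\mathrm{dist}(\cdot,\partial\Omega)$ as $\ep\to0$. Jin, Kohn \cite{JK} obtained sharp lower bounds for $I_\ep$ from vector fields, cubic in $Du$, whose divergence contains the factor $1-|Du|^2$. DeSimone, Kohn, M\"uller, Otto \cite{DKMO} developed a general theory of such fields, which are called entropies. Jabin, Otto, Perthame \cite{JOP} classified the limits of sequences whose energy tends to zero. Their result implies that minimizers on $B$ approach $\pm(1-|x|)$, but it gives no rate. Lorent \cite{L2} obtained a rate on convex domains under the extra condition that the inward normal derivative equals $1$. In \cite[Theorem 2]{L1} he removed this condition for the ball.

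\begin{theorem}[Lorent 2010]\label{T1}
If $u$ minimizes $I_\ep$ over $W^{2,2}_0(B)$, then for some $\xi\in\{1,-1\}$
$$
\int_B\left|Du(x)+\xi\frac{x}{|x|}\right|^2dx\le c\,\ep^{\frac16}(\log\ep^{-1})^{\frac{13}{6}} .
$$
\end{theorem}

The proof in \cite{L1} derives $W^{3,2}$ regularity and Caccioppoli inequalities from the Euler Lagrange equation, and uses them to find a thin sector in which $Du$ does not vanish. It then shows that an integral curve of $Du$ in this sector is almost straight and runs from near the boundary almost to the center.

We know of no other proof of Theorem \ref{T1}. Lamy, Marconi \cite{LM} proved stability of the vortex on $C^{1,1}$ domains by means of a Lagrangian representation, but their estimates concern the limit $\ep\to0$ and give no rate in $\ep$. If one prescribes $Du=-x$ on $\partial B$, then the minimizer is exactly radial, because the radial vortex is a gradient and is the unique minimizer of the Ginzburg Landau energy. See Pacard, Rivi\`ere \cite{PR} for small $\ep$, and Chen, Liu, Wei, Yang \cite{CLWY} and Ignat, Nguyen \cite{IN} for all $\ep$. These results assume the trace condition that Theorem \ref{T1} is designed to avoid.

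In this note we give an elementary proof of the following statement, which contains Theorem \ref{T1}.

\begin{theorem}\label{T2}
If $u$ minimizes $I_\ep$ over $W^{2,2}_0(B)$, then for some $\xi\in\{1,-1\}$
\begin{equation}\label{main}
\int_B\left|Du(x)+\xi\frac{x}{|x|}\right|^2dx\le c\,\ep^{\frac12}(\log\ep^{-1})^{\frac54},
\end{equation}
where $c$ is an absolute constant. The same conclusion holds, with $c$ depending only on $K>0$, for every $u\in W^{2,2}_0(B)$ such that
\begin{equation}\label{low}
I_\ep(u)\le K\ep\log\ep^{-1}.
\end{equation}
\end{theorem}

The main ingredient is the identity of Lemma \ref{Lid}, which we have not seen elsewhere. It is a quartic relative of the entropy identities of \cite{JK}, \cite{DKMO}, and the idea of looking for divergences with the factor $1-|Du|^2$ comes from those papers. We also use, twice, the device of Modica, Mortola \cite{MM} of composing with a function whose derivative is controlled by the square root of the potential. The bound (\ref{low}) for minimizers and the final expansion of the square in (\ref{main}) already appear in \cite{L1}; we prove the former with an explicit competitor. The only facts we quote are Sobolev embeddings and the density of smooth functions.

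We do not claim that the exponent in (\ref{main}) is optimal. Like that of \cite{L1}, our argument is specific to the ball.

\section{Proof sketch}

Let $p$ and $q$ be the radial and angular components of $Du$. We have to show that $q$ is close to $0$ and that $p$ is close to one of the constants $\pm1$. In this section we ignore logarithms, so (\ref{low}) says that in $L^2$ the function $1-|Du|^2$ has size $\ep$ and $D^2u$ has size $1$.

Integration by parts gives
$$
\frac43\int_B q^4\,dx=\int_B\left(|Du|^2-1\right)(3qp_\theta+pq_\theta)\,dx .
$$
The boundary term involves only $q$, which vanishes on $\partial B$ because $u$ does. This is why the normal derivative plays no role. The right hand side has size $\ep$, so $1-p^2=(1-|Du|^2)+q^2$ has size $\ep^{1/2}$ in $L^2$.

It remains to rule out that $p$ is near $1$ on one part of $B$ and near $-1$ on another. The function $f=\frac12(3p-p^3)$ has differential $\frac32(1-p^2)\,dp$, so by a Poincar\'e inequality it is within $\ep^{1/2}$ of a constant in $L^1$. Since $f-p=\frac12p(1-p^2)$, the same is true of $p$, and the constant must be near $\pm1$.

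\section{The integral identity}

We write $\|\cdot\|_s$ for the norm of $L^s(B)$ and $L:=\log\ep^{-1}$. Note that $L\ge\log2$ and $\ep L\le1$. The letter $c$ denotes constants that depend at most on $K$.

Let $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. We identify functions of $x=r\omega$ with functions of $(r,\theta)$, so $dx=r\,dr\,d\theta$, and subscripts $r,\theta$ denote partial derivatives. Given $u\in C^\infty(\overline B)$, define
$$
p:=Du\cdot\omega,\qquad q:=Du\cdot\omega^\perp,\qquad e:=|Du|^2-1=p^2+q^2-1,\qquad H:=|D^2u|+|Du| .
$$
The functions $p,q$ are smooth in $(r,\theta)\in[0,1]\times\R$ and $2\pi$-periodic in $\theta$. We have $p_r=D^2u\,\omega\cdot\omega$, $p_\theta=rD^2u\,\omega^\perp\cdot\omega+q$ and $q_\theta=rD^2u\,\omega^\perp\cdot\omega^\perp-p$. Hence
\begin{equation}\label{der}
|p_r|,\ |p_\theta|,\ |q_\theta|\le H .
\end{equation}

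\begin{lemma}\label{Lid}
If $u\in C^\infty(\overline B)$ vanishes on $\partial B$, then
\begin{equation}\label{id}
\frac43\int_Bq^4\,dx=\int_Be\,(3qp_\theta+pq_\theta)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\begin{equation}\label{ang}
(p^2+q^2-1)(3qp_\theta+pq_\theta)=\left(p^3q+\tfrac13pq^3-pq\right)_\theta+\left(\tfrac83q^3-2q\right)p_\theta .
\end{equation}
Since $p=u_r$ and $rq=u_\theta$, we have $p_\theta=q+rq_r$, and therefore
\begin{equation}\label{rad}
r\left(\tfrac83q^3-2q\right)p_\theta=\left(\tfrac23r^2q^4-r^2q^2\right)_r+\tfrac43rq^4 .
\end{equation}
Multiply (\ref{ang}) by $r$, substitute (\ref{rad}) and integrate over $[0,1]\times[0,2\pi]$. The $\theta$-derivative integrates to zero by periodicity. The $r$-derivative integrates to zero because $rq=u_\theta$ vanishes at $r=0$ and at $r=1$. What remains is (\ref{id}).
\end{proof}

\begin{lemma}\label{Lup}
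A minimizer of $I_\ep$ over $W^{2,2}_0(B)$ satisfies (\ref{low}) with $K=9\pi$.
\end{lemma}

\begin{proof}
Let $\rho:=\sqrt{|x|^2+\ep^2}$ and $v:=\sqrt{1+\ep^2}-\rho\in W^{2,2}_0(B)$. Then $1-|Dv|^2=\ep^2\rho^{-2}$, and $D^2v$ has eigenvalues $-\rho^{-1}$ and $-\ep^2\rho^{-3}$. As $\ep\le\rho$ and $1+\ep^{-2}\le\ep^{-3}$,
\[
I_\ep(v)\le3\ep\int_B\rho^{-2}dx=3\pi\ep\log(1+\ep^{-2})\le9\pi\ep L .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lp}
If $u\in C^\infty(\overline B)$ vanishes on $\partial B$ and satisfies (\ref{low}), then
\begin{equation}\label{bounds}
\|e\|_2\le c\ep L^{\frac12},\qquad \|H\|_2\le cL^{\frac12},\qquad \|1-p^2\|_2\le c\ep^{\frac12}L^{\frac34}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{low}) we have $\|e\|_2^2\le K\ep^2L$ and $\|D^2u\|_2^2\le KL$. Also $\|Du\|_2^2\le\pi+\|e\|_1\le c$. This gives the first two bounds.

To handle large values of $|Du|$, let $g:=\max\{|Du|-1,0\}^3\in C^1(\overline B)$. Then $g\le e^2$ and $|Dg|\le3|e||D^2u|$, so the Sobolev embedding $W^{1,1}(B)\subset L^2(B)$ gives
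$$
\|g\|_2\le c\left(\|e\|_2^2+\|e\|_2\|D^2u\|_2\right)\le c\ep L .
$$
Considering the cases $|Du|\le2$ and $|Du|>2$, we see that $|e||Du|\le2|e|+6g$. Thus $\|e\,Du\|_2\le c\ep L$. Now (\ref{id}) and (\ref{der}) yield
$$
\|q^2\|_2^2=\int_Bq^4\,dx\le3\int_B|e||Du|H\,dx\le3\|e\,Du\|_2\|H\|_2\le c\ep L^{\frac32}.
$$
Since $1-p^2=q^2-e$, the third bound follows.
\end{proof}

We need the Poincar\'e inequality in a form with $f_\theta$ in place of the usual $r^{-1}f_\theta$.

\begin{lemma}\label{Lpoin}
Let $f=f(r,\theta)$ be $C^1$ on $[0,1]\times[0,2\pi]$ and let $m:=\pi^{-1}\int_Bf\,dx$. Then
$$
\int_B|f-m|\,dx\le4\pi\int_B|f_r|+|f_\theta|\,dx .
$$
\end{lemma}

\begin{proof}
Go from $(r,\theta)$ to $(s,\theta)$ and then to $(s,\phi)$. Every $t$ between $r$ and $s$ satisfies $rs\le t$, so
$$
rs\,|f(r,\theta)-f(s,\phi)|\le\int_0^1|f_r(t,\theta)|\,t\,dt+\int_0^{2\pi}|f_\theta(s,\alpha)|\,s\,d\alpha .
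$$
Integrating over $r,s\in[0,1]$ and $\theta,\phi\in[0,2\pi]$, we obtain
\[
\pi\int_B|f-m|\,dx\le\int_B\int_B|f(x)-f(y)|\,dx\,dy\le2\pi\|f_r\|_1+4\pi^2\|f_\theta\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lup} it is enough to prove (\ref{main}) for $u\in W^{2,2}_0(B)$ satisfying (\ref{low}).

\smallskip
\emph{Step 1.} Suppose first that $u\in C^\infty(\overline B)$. Let $f:=\frac12(3p-p^3)$ and let $m$ be its mean over $B$. By (\ref{der}) and $|p|\le H$,
$$
|f_r|+|f_\theta|\le3|1-p^2|H\qquad\text{and}\qquad|f-p|\le\tfrac12|1-p^2|H .
$$
So Lemma \ref{Lpoin} and (\ref{bounds}) give
\begin{equation}\label{pm}
\|p-m\|_1\le\|p-f\|_1+\|f-m\|_1\le c\|1-p^2\|_2\|H\|_2\le c\ep^{\frac12}L^{\frac54}.
\end{equation}
Choose $\xi\in\{1,-1\}$ with $\xi m=-|m|$. Then
$$
1+\xi p=1-|m|+\xi(p-m)\le1-|p|+2|p-m|\le|1-p^2|+2|p-m| ,
$$
and hence
$$
\left|Du+\xi\frac{x}{|x|}\right|^2=e+2(1+\xi p)\le|e|+2|1-p^2|+4|p-m| .
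$$
Integrating over $B$ and using (\ref{bounds}) and (\ref{pm}), we obtain (\ref{main}).

\smallskip
\emph{Step 2.} For general $u$, take $u_n\in C^\infty(\overline B)$ vanishing on $\partial B$ with $u_n\to u$ in $W^{2,2}(B)$. (This density is standard. For instance, solve $\Delta u_n=h_n$ with zero boundary values, where $h_n\in C_c^\infty(B)$ and $h_n\to\Delta u$ in $L^2$. By \cite[Section 6.3.2]{E}, $u_n\in C^\infty(\overline B)$ and $\|u_n-u\|_{W^{2,2}}\le c\|h_n-\Delta u\|_2$.) Since $W^{1,2}(B)\subset L^4(B)$, we have $I_\ep(u_n)\to I_\ep(u)$. So for large $n$, Step 1 applies to $u_n$ with $2K$ in place of $K$. Passing to the limit along a subsequence on which the sign $\xi$ is constant gives (\ref{main}) for $u$.
\end{proof}

\end{document}
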